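\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}

\newcommand{\loc}{{\rm loc}}
\newcommand{\supp}{{\rm sprt\,}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[General drifts]{On general (form-bounded type) drifts:\\ the critical exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $-\Delta+b\cdot\nabla$, with no assumptions on ${\rm div\,}b$, on the scale of conditions joining weak form-boundedness ($p=2$) to multiplicative form-boundedness ($p=1$). In dimensions $d\geq 3$ the Harnack inequality, H\"older estimates and weak solvability of the corresponding SDE hold for all small drifts if and only if $p\geq 3/2$. For $p<3/2$, and in particular in the endpoint Morrey class, every smooth function without critical points is a uniform limit of solutions whose drifts tend to zero. In the plane the Harnack inequality holds up to and including the endpoint.
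\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}How singular can a vector field $b$ on $\mathbb R^d$ be, if solutions of
\begin{equation}
\label{eq1}
(-\Delta+b\cdot\nabla)u=0
\end{equation}
are to satisfy the Harnack inequality, and the SDE
\begin{equation}
\label{sde}
X_t=x-\int_0^t b(X_s)ds+\sqrt2\,W_t
\end{equation}
is to have a weak solution for every $x$? We consider conditions on $|b|$ alone that are invariant under the scaling $b\mapsto\lambda b(\lambda\,\cdot)$. The drift has to be small in the chosen class, as the attracting vector field $\kappa|x|^{-2}x$ with large $\kappa$ shows \cite{BFGM}.

We write $\langle f\rangle:=\int_{\mathbb R^d}fdx$, $\langle f,g\rangle:=\langle fg\rangle$, and denote by $(f)_B$ the average of $f$ over $B$. As usual, $B_r(x)$ is the open ball and $B_r:=B_r(0)$. The definitions below apply to functions as well as to vector fields.

\begin{definition}
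For $|b|\in L^1_{\loc}$ and $1\leq q<\infty$ put
$$
\theta_b(x,r):=\frac{\langle|b|\mathbf 1_{B_r(x)}\rangle}{r^{d-1}},\qquad
[b]_q:=\sup_x\biggl(\int_0^\infty\theta_b(x,r)^q\frac{dr}r\biggr)^{\frac1q},\qquad
[b]_\infty:=\sup_{x,r}\theta_b(x,r).
$$
\end{definition}

Up to constant factors, $[b]_1$ is the Kato norm and $[b]_\infty$ is the norm of the endpoint Morrey class $M_1$. The latter is the largest class that one can hope for, since a translation- and scaling-invariant norm that controls $\langle|b|\mathbf 1_{B_1}\rangle$ controls $[b]_\infty$. It coincides with the class of multiplicatively form-bounded vector fields, which satisfy
\begin{equation}
\tag{$\mathbf{MF}_\delta$}
\langle|b|\varphi,\varphi\rangle\leq\delta\|\nabla\varphi\|_2\|\varphi\|_2,\quad \varphi\in C_c^\infty.
\end{equation}
Indeed, the best $\delta$ is comparable to $[b]_\infty$. In one direction one tests with cut-off functions. In the other direction one applies to $\varphi^2$ the inequality
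\begin{equation}
\label{mazya}
\langle|b|,|\varphi|\rangle\leq C[b]_\infty\|\nabla\varphi\|_1,
\end{equation}
see Maz'ya \cite[Sect.\,1.4]{M}. Inequality \eqref{mazya} is the endpoint $p=1$ of the following scale.

\begin{definition}
Let $1<p\leq 2$. We write $b\in\mathbf F_{p,\delta}$ if $|b|\in L^1_{\loc}$ and
$$
\big\langle|b|,|(-\Delta)^{-\frac1{2p}}f|^p\big\rangle\leq\delta\|f\|_p^p\quad\forall f\in L^p .
$$
\end{definition}

Here are some examples.

1) $\mathbf F_{2,\delta}$ is the class of weakly form-bounded vector fields, in its scaling-invariant version. It contains the weak $L^d$ class, the form-bounded vector fields, the Kato class and the Morrey classes $M_{1+\varepsilon}$, $\varepsilon>0$. It is the largest class defined in terms of $|b|$ for which we know published results on the solvability of \eqref{sde}, see the survey \cite{Ki3}.

2) If $q=\frac1{p-1}$, then $b\in\mathbf F_{p,\delta}$ with $\delta=C[b]_q$ (Proposition \ref{class_prop}). Thus $p=\frac32$ corresponds to a square Dini condition on the densities $\theta_b$.

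3) Let $E_N$ be the $N$-th generation of the corner Cantor set in $[0,1]^d$ with ratio $2^{-d/(d-1)}$, and let $|b|=\tau|E_N|^{-1}\mathbf 1_{E_N}$. On $E_N$ the density $\theta_b$ is comparable to $\tau$ at $N$ consecutive scales. Hence $[b]_2\leq C\tau\sqrt N$, while the weak form-bound of $b$ is at least $c\tau N$ (take $f=1$ in \eqref{dual} below). So a drift can be small for $p=\frac32$ and arbitrarily large for $p=2$.

\medskip

Our main result locates the point of this scale at which the theory ends.

\begin{theorem*}
Let $d\geq3$ and $1<p\leq2$. Each of the following holds in $\mathbf F_{p,\delta}$ for some $\delta>0$ if and only if $p\geq\frac32$:

{\rm(a)} the Harnack inequality for \eqref{eq1}, uniformly over bounded smooth drifts;

{\rm(b)} an interior modulus of continuity for solutions $|u|\leq1$ of \eqref{eq1}, uniformly over bounded smooth drifts;

{\rm(c)} existence of a weak solution to \eqref{sde} for every drift and every $x$.

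All three fail in $\mathbf{MF}_\delta$ for every $\delta>0$. If $d=2$, then {\rm(a)} and {\rm(b)} hold in $\mathbf{MF}_\delta$ for small $\delta$.
\end{theorem*}

In particular, the exponent $1+\varepsilon$ in the known results on Morrey drifts cannot be lowered to $1$, and yet weak form-boundedness is not the limit of the theory.

\medskip

\textbf{2.~}Let us explain where the exponent comes from. A function $u$ without critical points solves \eqref{eq1} with
\begin{equation}
\label{b_def}
b:=\frac{\Delta u}{|\nabla u|^2}\nabla u,\qquad |b|=\frac{|\Delta u|}{|\nabla u|}.
\end{equation}
Think of $\Delta u$ as a charge and of $\nabla u$ as its field. We gather the charge into many small clouds, each producing a field $\epsilon$ times as strong as the ambient one. This hardly changes $u$. It does not change the mass of $|b|$ to first order in $\epsilon$, because a cloud exerts no net force on itself. To second order, if $d\geq3$ and the clouds are elongated along the field, the mass is multiplied by $1-c\epsilon^2$.

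The price is one new scale at which $\theta_b$ is of order $\epsilon$. It takes about $\epsilon^{-2}$ repetitions to halve the drift, and the total contribution of all the new scales to $[b]_q^q$ is of order $\epsilon^{q-2}$. This is small precisely when $q>2$, i.e.\,when $p<\frac32$.

For $p\geq\frac32$ such amplification is impossible, since the Riesz transform $f\mapsto\nabla\Delta^{-1}(f|b|)$ has small norm in $L^3(|b|dx)$. In the plane it is prevented by the similarity principle.

\medskip

\textbf{3.~}Let us comment on earlier work. Bass-Chen \cite{BC} proved weak well-posedness of \eqref{sde} for drifts in the Kato class. Kinzebulatov \cite{Ki1} constructed the Feller semigroup for small weakly form-bounded drifts, and Kinzebulatov-Sem\"enov \cite{KiS} showed that it solves \eqref{sde}. For time-inhomogeneous Morrey drifts see Kinzebulatov \cite{Ki2}, where parabolic versions of the inequalities defining $\mathbf F_{p,\delta}$ are the main tool, and Krylov \cite{Kr2}. The Harnack inequality for form-bounded drifts is due to Hara \cite{H}. For distributional drifts see \cite{SSSZ,KiV2}.

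The class $\mathbf{MF}_\delta$ goes back to Sem\"enov \cite{S}, who treated divergence-free drifts. Kinzebulatov-Vafadar \cite{KiV1}, whose paper is our starting point, proved the Harnack inequality for $b\in\mathbf{MF}_\delta$ with any $\delta$, assuming that $({\rm div\,}b)_\pm$ are form-bounded and that the form-bound of $({\rm div\,}b)_+$ is not too large. Our results show that for $d\geq3$ the assumption on the divergence cannot be dropped, however small $\delta$ is. The counterexamples for divergence-free drifts in \cite{SSSZ,Wu} are supercritical, whereas ours are arbitrarily small in a critical norm.

\medskip

\textbf{4.~}Several ideas below come from elsewhere. Iterating a small gain in an integral functional of the gradient, available only for $d\geq3$, is the strategy of Wolff's counterexamples for harmonic gradients \cite{Wo}. The relation between Riesz transforms and potential theory with exponent $\frac32$ is due to Mateu-Prat-Verdera \cite{MPV} and Eiderman-Nazarov-Volberg \cite{ENV}, see also \cite{JNRT}. Our Proposition \ref{riesz_prop} is essentially known from these works, where such bounds rest on the non-homogeneous $T1$ theorem. We give a short direct proof. The maximal function argument in Proposition \ref{class_prop} is standard for trace inequalities \cite{Ve}, the absorption argument in Proposition \ref{ah_prop} follows Simon \cite{Si}, and the similarity principle is that of Bers and Vekua \cite{V}.

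\bigskip

\section{Main results}

By a weak solution of \eqref{sde} we mean a continuous adapted process $X$ and a Brownian motion $W$ on some filtered probability space such that, a.s.\,for all $t$, $\int_0^t|b(X_s)|ds<\infty$ and \eqref{sde} holds. If $b$ is bounded, then a solution of \eqref{eq1} is a $C^1$ function satisfying the equation in the sense of distributions.

Our first result says that for $q>2$ the smallness of $[b]_q$ imposes practically no restrictions on solutions.

\begin{theorem}
\label{thm1}
Let $d\geq3$, $2<q<\infty$ and $\eta>0$. Let $\Omega\subset\mathbb R^d$ be open, let $v\in C^\infty(\Omega)$ have no critical points, and let $\varrho>0$ be continuous on $\Omega$. Then there exist $u\in C^\infty(\Omega)$ and $b\in[C^\infty(\Omega)]^d$, extended by zero to $\mathbb R^d$, such that \eqref{eq1} holds in $\Omega$ and
$$
[b]_q\leq\eta,\qquad |u-v|\leq\varrho,
$$
$$
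\|\nabla(u-v)\|_{L^2(\Omega)}\leq\eta,\qquad \big\||b||\nabla u|\big\|_{L^1(\Omega)}\leq\|\Delta v\|_{L^1(\Omega)}+\eta.
$$
If $\Delta v$ has compact support in $\Omega$, then $u-v$ and $b$ can be taken with compact support in $\Omega$.
\end{theorem}

\begin{corollary}
\label{cor1}
Let $d\geq3$, $1<p<\frac32$ and $\delta>0$. Each of the following examples exists with drifts in $\mathbf F_{p,\delta}\cap\mathbf{MF}_\delta$.

{\rm(\textit{i})} Drifts $b_n\in[C_c^\infty]^d$ with $[b_n]_\infty\to0$, and corresponding smooth solutions $0<u_n<3$ of \eqref{eq1} in $B_2$, such that
$$
\frac{u_n(0)}{u_n(-e_1/2)}\to\infty,\qquad u_n(e_1/n)-u_n(-e_1/n)\geq1 .
$$

{\rm(\textit{ii})} A drift $b$ and a bounded weak solution $u\in W^{1,2}(B_1)$ of \eqref{eq1}, with $|b||\nabla u|\in L^1(B_1)$, that has an essential discontinuity at the origin.

{\rm(\textit{iii})} A drift $b$, smooth outside the origin and satisfying $b(2x)=\frac12b(x)$, for which \eqref{sde} has no weak solution starting at $x=0$.
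\end{corollary}

We now turn to the positive results.

\begin{theorem}
\label{thm2}
Let $d\geq3$, $\frac32\leq p\leq2$ and $0<\alpha<1$. There exist $\delta>0$ and $C$, depending only on $d$, $p$ and $\alpha$, such that the following is true for $b\in\mathbf F_{p,\delta}$.

{\rm(\textit{i})} If $b$ is bounded and $u$ solves \eqref{eq1} in $B_R(x)$, then
\begin{equation}
\label{holder}
\osc_{B_r(x)}u\leq C\left(\frac rR\right)^\alpha\osc_{B_R(x)}u,\quad 0<r\leq R.
\end{equation}
If also $u\geq0$, then
\begin{equation}
\label{harnack}
\sup_{B_{R/2}(x)}u\leq C\inf_{B_{R/2}(x)}u.
\end{equation}

{\rm(\textit{ii})} If $b$ is Borel measurable, not necessarily bounded, then \eqref{sde} has a weak solution for every $x\in\mathbb R^d$.
\end{theorem}

The constants do not depend on $\|b\|_\infty$, and truncation of $b$ preserves $\mathbf F_{p,\delta}$. So \eqref{holder} and \eqref{harnack} pass to locally uniform limits of solutions with truncated drifts.

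\begin{theorem}
\label{thm3}
Let $d=2$ and $0<\alpha<1$. There exist $\delta>0$ and $C$, depending only on $\alpha$, such that \eqref{holder} and \eqref{harnack} hold for all bounded $b$ with $[b]_\infty\leq\delta$.
\end{theorem}

The theorem stated in the introduction follows from Corollary \ref{cor1} and Theorems \ref{thm2} and \ref{thm3}.

\bigskip

\section{The classes of drifts}

In Sections 3--5 and 7 we assume $d\geq3$. We denote by $\Gamma$ the fundamental solution of $\Delta$ and put $K:=\nabla\Gamma$, so that $K(x)=c_d|x|^{-d}x$.

Each $[\,\cdot\,]_q$ is a norm, monotone in $|b|$. Since $\theta_b(x,s)\geq2^{1-d}\theta_b(x,r)$ for $r\leq s\leq2r$, we have $[b]_\infty\leq C[b]_q$. If $b$ vanishes outside a bounded set $U$, then H\"older's inequality gives $\theta_b(x,r)\leq C_U\min\{r^{1/2},r^{1-d}\}\|b\|_{2d}$, and so
\begin{equation}
\label{L2d}
[b]_q\leq C_U\|b\|_{2d}.
\end{equation}

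Let $p'=\frac p{p-1}$ and $q=p'-1$. By duality, $b\in\mathbf F_{p,\delta}$ if and only if
\begin{equation}
\label{dual}
\big\|(-\Delta)^{-\frac1{2p}}(f|b|)\big\|_{p'}^{p'}\leq\delta^q\langle|b|,f^{p'}\rangle\quad\forall f\geq0.
\end{equation}
We will use Wolff's inequality \cite[Theorem 4.5.4]{AH}, which in our case states that
\begin{equation}
\label{wolff}
\big\|(-\Delta)^{-\frac1{2p}}\sigma\big\|_{p'}^{p'}\leq C(d,p)\Big\langle\sigma,\int_0^\infty\theta_\sigma(\cdot,r)^q\frac{dr}r\Big\rangle,\quad 0\leq\sigma\in L^1_{\loc}.
\end{equation}

\begin{proposition}
\label{class_prop}
Let $1<p\leq2$ and $q=\frac1{p-1}$. There is a constant $C=C(d,p)$ such that:

{\rm(\textit{i})} If $b\in\mathbf F_{p,\delta}$, then $[b]_\infty\leq C\delta$.

{\rm(\textit{ii})} If $[b]_q\leq\eta$, then $b\in\mathbf F_{p,C\eta}$.

{\rm(\textit{iii})} If $[b_0]_q\leq\eta$ and $b_0$ vanishes outside $\{1<|x|<2\}$, then $b:=\sum_{k\in\mathbb Z}2^{-k}b_0(2^{-k}\cdot)$ is in $\mathbf F_{p,C\eta}$.
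\end{proposition}

\begin{proof}
(\textit{i}) Take $f=\mathbf 1_{B_r(x)}$ in the definition, and note that $(-\Delta)^{-\frac1{2p}}f\geq cr^{1/p}$ on $B_r(x)$.

(\textit{ii}) Let $M$ be the centered maximal operator with respect to the measure $|b|dx$. By the Besicovitch covering theorem, its norm in $L^{p'}(|b|dx)$ is at most $C(d,p)$. We have $\theta_{f|b|}(x,r)\leq Mf(x)\theta_b(x,r)$. So, for $\sigma=f|b|$, the RHS of \eqref{wolff} is at most
$$
C\eta^q\langle|b|,f(Mf)^q\rangle\leq C\eta^q\langle|b|,f^{p'}\rangle,
$$
which is \eqref{dual}.

(\textit{iii}) We split the inner integral in \eqref{wolff} at $r=|x|/2$. The ball $B_{|x|/2}(x)$ meets at most three of the annuli $\{2^k<|y|<2^{k+1}\}$, so the part $r\leq|x|/2$ is estimated as in (\textit{ii}). If $r>|x|/2$, then $B_r(x)\subset B_{3r}$. Hence the other part is at most
$$
I:=C\int_0^\infty r^{(1-d)q}\langle f|b|\mathbf 1_{B_{3r}}\rangle^{q+1}\frac{dr}r .
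$$
Summing over the annuli and using $\|b_0\|_1\leq C\eta$, we obtain $\langle|x|^{-1}|b|\mathbf 1_{B_{3r}}\rangle\leq C\eta r^{d-2}$. By H\"older's inequality and Fubini's theorem,
\[
I\leq C\eta^q\int_0^\infty r^{-q}\big\langle f^{q+1}|x|^q|b|\mathbf 1_{B_{3r}}\big\rangle\frac{dr}r\leq C\eta^q\langle|b|,f^{p'}\rangle.\qedhere
\]
\end{proof}

\bigskip

\section{Concentration of the charge}

We first choose the shape of the clouds.

\begin{proposition}
\label{cloud_prop}
There exist $0\leq g\in C_c^\infty(B_1)$ with $\langle g\rangle=1$ and constants $c_0,\epsilon_0>0$ such that $V:=K\ast g$ satisfies $\epsilon_0\|V\|_\infty\leq\frac14$ and
\begin{equation}
\label{gain}
\Big\langle\frac g{|e_1+\epsilon V|}\Big\rangle\leq1-3c_0\epsilon^2\quad\text{for }|\epsilon|\leq\epsilon_0.
\end{equation}
\end{proposition}

\begin{proof}
For any $0\leq g\in C_c^\infty$ the field $V$ is bounded, and $\langle gV\rangle=0$ because $K$ is odd. By Taylor's formula,
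$$
\Big\langle\frac g{|e_1+\epsilon V|}\Big\rangle=\langle g\rangle-\frac{\epsilon^2}2J(g)+O(|\epsilon|^3),\qquad J(g):=\langle g,|V|^2-3V_1^2\rangle .
$$
The sign of $J(g)$ does not change if $g$ is dilated or multiplied by a positive constant. So it suffices to find one $g$ with $J(g)>0$.

Write $x=(x_1,x')$. Fix non-zero $0\leq\phi\in C_c^\infty(\mathbb R)$ and $0\leq\psi\in C_c^\infty(\mathbb R^{d-1})$, and put $g_L(x):=\phi(x_1/L)\psi(x')$. Then
$$
(K\ast g_L)(Ls,x')=\int_{\mathbb R^{d-1}}\int_{\mathbb R}K(y_1,x'-y')\,\phi\Big(s-\frac{y_1}L\Big)\psi(y')\,dy_1dy'.
$$
Since $d\geq3$, we have $\int_{\mathbb R}|K(y_1,z')|dy_1=C|z'|^{2-d}$, which is locally integrable on $\mathbb R^{d-1}$. Moreover, $\int_{\mathbb R}K(y_1,z')dy_1=(0,\tilde K(z'))$, where $\tilde K(z')=c|z'|^{1-d}z'$ and $c>0$. By dominated convergence, $(K\ast g_L)(Ls,x')$ converges boundedly to $\phi(s)(0,\tilde K\ast\psi(x'))$ as $L\to\infty$. Therefore
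$$
\frac{J(g_L)}L\to\int_{\mathbb R}\phi^3ds\int_{\mathbb R^{d-1}}\psi|\tilde K\ast\psi|^2dx'.
$$
The limit is positive, since the divergence of $\tilde K\ast\psi$ is a positive multiple of $\psi$.
\end{proof}

In the next two propositions $v\in C^\infty(\Omega)$ has no critical points, $U\subset\subset\Omega$ is open, and $f\in C_c^\infty(U)$. One should think of $f$ as the part of $\Delta v$ that is being moved.

\begin{proposition}
\label{step_prop}
Let $1\leq q<\infty$ and $0<\epsilon\leq\epsilon_0$. For all small $h>0$ there exist $w_h\in C_c^\infty(U)$ with $|\nabla w_h|\leq\frac12|\nabla v|$ such that $f_h:=f+\Delta w_h$ satisfies, as $h\downarrow0$,
\begin{equation}
\label{step1}
\|w_h\|_\infty+\|\nabla w_h\|_1\to0,\qquad \limsup\|f_h\|_1\leq\|f\|_1,
\end{equation}
\begin{equation}
\label{step2}
\limsup\Big[\frac{f_h}{|\nabla(v+w_h)|}\Big]_q^q\leq(1-c_0\epsilon^2)\Big[\frac f{|\nabla v|}\Big]_q^q+C_0\epsilon^q .
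\end{equation}
The constant $C_0$ depends only on $d$ and $q$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $v$, $f$, $U$ and $\epsilon$, but not on $h$, while $C_d$ depends only on $d$. All terms $o(1)$ are uniform in $x$ and in the cubes.

\smallskip

\textit{Step 1 (the clouds).} Divide $\mathbb R^d$ into lattice cubes $Q$ of side $h$ with centres $x_Q$, and put $m_Q:=\langle f\mathbf 1_Q\rangle$. Fix a $[0,1]$-valued $\chi\in C_c^\infty(U)$ equal to $1$ near $\supp f$. For small $h$, the cubes meeting $\supp f$ lie in the interior of $\{\chi=1\}$.

If $m_Q=0$, put $g_Q:=0$. Otherwise let $\xi_Q:=\nabla v(x_Q)$, choose an orthogonal matrix $O_Q$ with $O_Qe_1=\xi_Q/|\xi_Q|$, and put
$$
\ell_Q:=\Big(\frac{|m_Q|}{\epsilon|\xi_Q|}\Big)^{\frac1{d-1}},\qquad g_Q(x):=\frac{m_Q}{\ell_Q^d}\,g(y),\quad\text{where } x=x_Q+\ell_QO_Qy.
$$
Since $\ell_Q\leq Ch^{d/(d-1)}$, we may assume that $\ell_Q\leq h/4$. By the choice of $\ell_Q$,
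\begin{equation}
\label{self}
(K\ast g_Q)(x)=\pm\epsilon|\xi_Q|O_QV(y),
\end{equation}
where $\pm$ is the sign of $m_Q$. Define
$$
Z:=\Gamma\ast\Big(\sum_Qg_Q-f\Big)\in C^\infty,\qquad w_h:=\chi Z .
$$

\textit{Step 2 (a cloud feels only itself).} We claim that for every cube $Q$
\begin{equation}
\label{Z}
|Z|\leq Ch,\qquad|\nabla Z-K\ast g_Q|\leq Ch\log\frac1h\quad\text{on }Q.
\end{equation}
Let $x\in Q$. Each $\sigma_{Q'}:=g_{Q'}-f\mathbf 1_{Q'}$ vanishes outside $Q'$, has mean zero, and has $L^1$ norm at most $Ch^d$. So, if $\rho:=\dist(x,Q')\geq h$, then
$$
|\Gamma\ast\sigma_{Q'}(x)|\leq Ch^{d+1}\rho^{1-d},\qquad|K\ast\sigma_{Q'}(x)|\leq Ch^{d+1}\rho^{-d}.
$$
At most $Ch^{-d}$ of the $\sigma_{Q'}$ are non-zero. Hence these terms sum to at most $Ch$ and $Ch\log\frac1h$, respectively. There remain at most $C_d$ cubes $Q'$. For them
$$
|\Gamma\ast(f\mathbf 1_{Q'})|+|K\ast(f\mathbf 1_{Q'})|\leq Ch,\qquad|\Gamma\ast g_{Q'}|\leq C|m_{Q'}|\ell_{Q'}^{2-d}\leq Ch.
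$$
If $Q'\neq Q$, then also $|K\ast g_{Q'}(x)|\leq Ch$, because $\dist(x,\supp g_{Q'})\geq h/4$. This proves \eqref{Z}.

If $\chi\not\equiv1$ near $Q$, then $g_Q=0$. So \eqref{Z} yields
\begin{equation}
\label{wh}
\nabla w_h=K\ast g_Q+o(1)\ \text{ on }Q,\qquad f_h=\sum_Qg_Q+r_h,
\end{equation}
where $r_h:=2\nabla\chi\cdot\nabla Z+Z\Delta\chi$ tends to $0$ uniformly. By \eqref{self}, $|K\ast g_Q|\leq\frac14|\xi_Q|$. Since $|\nabla v|$ is continuous and positive on $\bar U$, we get $|\nabla w_h|\leq\frac12|\nabla v|$ for small $h$. Next, $\langle|K\ast g_Q|\mathbf 1_Q\rangle\leq C_dh|m_Q|$ and $\sum_Q|m_Q|\leq\|f\|_1$. This gives \eqref{step1}.

\smallskip

\textit{Step 3 (the gain).} Put
$$
\mu:=\frac{|f|}{|\nabla v|},\qquad\nu:=\frac{\sum_Q|g_Q|}{|\nabla(v+w_h)|}.
$$
By \eqref{L2d}, $r_h$ does not contribute to the LHS of \eqref{step2}, so we only have to estimate $[\nu]_q$. On a cube with $m_Q\neq0$, \eqref{self} and \eqref{wh} give
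$$
|\nabla(v+w_h)(x)|=(1+o(1))\,|\xi_Q|\,|e_1\pm\epsilon V(y)|.
$$
Also, $|m_Q|/|\xi_Q|\leq(1+o(1))\langle\mu\mathbf 1_Q\rangle$. Hence, by \eqref{gain}, for small $h$
\begin{equation}
\label{nu}
\langle\nu\mathbf 1_Q\rangle\leq(1-2c_0\epsilon^2)\langle\mu\mathbf 1_Q\rangle,\qquad \nu\mathbf 1_Q\leq C_d\frac\epsilon{\ell_Q}\mathbf 1_{B_{\ell_Q}(x_Q)}.
\end{equation}
On the other cubes $\nu=0$.

Choose $\Lambda>1$ such that $\lambda:=1+\sqrt d/\Lambda$ satisfies $(1-2c_0\epsilon^2)\lambda^{d-1}\leq1-c_0\epsilon^2$. Fix $x\in\mathbb R^d$ and consider three ranges of $r$.

1) If $r\geq\Lambda h$, then the cubes meeting $B_r(x)$ lie in $B_{\lambda r}(x)$. So $\theta_\nu(x,r)\leq(1-c_0\epsilon^2)\theta_\mu(x,\lambda r)$. These $r$ contribute at most $(1-c_0\epsilon^2)[\mu]_q^q$ to $\int_0^\infty\theta_\nu(x,r)^q\frac{dr}r$.

2) If $h/8\leq r\leq\Lambda h$, then $\theta_\nu(x,r)\leq Ch$, since $\mu$ is bounded. These $r$ contribute $o(1)$.

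3) The ball $B_{h/8}(x)$ meets at most one of the balls $B_{\ell_Q}(x_Q)$. If it meets none, then $\theta_\nu(x,r)=0$ for $r\leq h/8$. If it meets one, then by \eqref{nu}
$$
\theta_\nu(x,r)\leq C_d\,\epsilon\min\big\{r/\ell_Q,(\ell_Q/r)^{d-1}\big\},\quad r\leq h/8.
$$
These $r$ contribute at most $C_0\epsilon^q$, with $C_0=C_0(d,q)$.

Adding the three contributions, we obtain \eqref{step2}.
\end{proof}

\begin{proposition}
\label{iter_prop}
Let $2<q<\infty$ and $\tau>0$. There exists $w\in C_c^\infty(U)$ such that $v+w$ has no critical points and $\tilde f:=f+\Delta w$ satisfies
$$
\Big[\frac{\tilde f}{|\nabla(v+w)|}\Big]_q\leq\tau,\qquad\|\tilde f\|_1\leq\|f\|_1+\tau,
$$
\begin{equation}
\label{small}
\|w\|_\infty+\|\nabla w\|_2+\Big\|\frac1{|\nabla(v+w)|}-\frac1{|\nabla v|}\Big\|_{L^{2d}(\Omega)}\leq\tau.
\end{equation}
\end{proposition}

\begin{proof}
Since $q>2$, we can fix $0<\epsilon\leq\epsilon_0$ with $2C_0c_0^{-1}\epsilon^{q-2}<\tau^q$. Put $v_0:=v$ and $f_0:=f$. Given $(v_k,f_k)$, apply Proposition \ref{step_prop} to this pair and set $v_{k+1}:=v_k+w_h$, $f_{k+1}:=f_k+\Delta w_h$.

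The fields $\nabla w_h$ are bounded by $\frac12|\nabla v_k|$ and tend to $0$ in $L^1$, hence in $L^2$ and $L^{2d}$. So we can choose $h$ so small that \eqref{small} holds for $(v_k,w_h)$ with $2^{-k-1}\tau$ in place of $\tau$, that $\|f_{k+1}\|_1\leq\|f_k\|_1+2^{-k-1}\tau$, and that the numbers $a_k:=[f_k/|\nabla v_k|]_q^q$ satisfy
$$
a_{k+1}\leq(1-c_0\epsilon^2)a_k+2C_0\epsilon^q .
$$
Then $\limsup_ka_k\leq2C_0c_0^{-1}\epsilon^{q-2}<\tau^q$. It remains to take $w:=v_k-v$ with $k$ large.
\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

\subsection{Proof of Theorem \ref{thm1}}
Take a locally finite cover of $\Omega$ by open sets $U_j\subset\subset\Omega$, $j\geq1$, and a partition of unity $0\leq\zeta_j\in C_c^\infty(U_j)$. Put $f_j:=\zeta_j\Delta v$ and $v_0:=v$. Given $v_{j-1}$, apply Proposition \ref{iter_prop} to $(v_{j-1},f_j,U_j)$ with some
$$
0<\tau_j\leq2^{-j}\min\{\eta,\inf_{U_j}\varrho\}.
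$$
This gives $w_j$ and $\tilde f_j=f_j+\Delta w_j$. Put $v_j:=v_{j-1}+w_j$ and $S_j:=\sum_{i\leq j}|\tilde f_i|$, with $S_0:=0$. By \eqref{L2d} and \eqref{small},
$$
\Big[\frac{S_j}{|\nabla v_j|}\Big]_q\leq\Big[\frac{S_{j-1}}{|\nabla v_{j-1}|}\Big]_q+C_{U_j}\|S_{j-1}\|_\infty\tau_j+\tau_j .
$$
The function $S_{j-1}$ is known before $\tau_j$ is chosen. So we can make the sum of the last two terms at most $2^{-j}\eta$.

On every compact subset of $\Omega$ the sequence $v_j$ is eventually constant. Its limit $u$ is therefore smooth, has no critical points, and satisfies $\Delta u=\sum_j\tilde f_j$. Define $b$ by \eqref{b_def}. Then \eqref{eq1} holds, and $[b]_q\leq\eta$ by Fatou's lemma. The other three bounds follow by summation over $j$, since $|b||\nabla u|=|\Delta u|$.

If $\Delta v$ has compact support, we apply Proposition \ref{iter_prop} only once, with $f=\Delta v$. \hfill\qed

\subsection{Proof of Corollary \ref{cor1}}
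Here $q:=\frac1{p-1}>2$. By Proposition \ref{class_prop} and \eqref{mazya}, the drifts below belong to $\mathbf F_{p,\delta}\cap\mathbf{MF}_\delta$ if we apply Theorem \ref{thm1} with $\eta$ sufficiently small.

\smallskip

(\textit{i}) Take $\Omega=\mathbb R^d$, $v=1+\tanh(nx_1)$, $\varrho=v/10$ and $\eta=\eta_n\downarrow0$. Then multiply the drift by a cut-off function equal to $1$ on $B_2$.

\smallskip

(\textit{ii}) Take $\Omega=B_1\setminus\{0\}$, $v=x_1+x_1/|x|$ and $\varrho=|x|$. The radial derivative of $v$ vanishes only where $x_1=0$, and its tangential gradient only on the $x_1$-axis. So $v$ has no critical points. Since $d\geq3$, we have $|\nabla v|\in L^2(\Omega)$ and $\Delta v\in L^1(\Omega)$. Thus $u$ is bounded, $|\nabla u|\in L^2$ and $|b||\nabla u|\in L^1$. The function $u$ is smooth in $\Omega$ and tends to $\pm1$ as $x\to0$ along $\pm e_1$.

There are $[0,1]$-valued cut-off functions that vanish near $0$, tend to $1$ in $\Omega$, and have gradients tending to $0$ in $L^2$. Hence $u\in W^{1,2}(B_1)$, and the equation holds across the origin.

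\smallskip

(\textit{iii}) Choose a smooth $\phi>0$ on $]0,\infty[$ that is constant near $1$ and satisfies $\phi(2r)=2^d\phi(r)$. Put $v(x):=\int_0^{|x|}\phi(s)s^{1-d}ds$. Then $v(2x)=4v(x)$, and the restriction of $\Delta v=|x|^{1-d}\phi'(|x|)$ to $\Omega:=\{1<|x|<2\}$ has compact support.

Apply the last assertion of Theorem \ref{thm1} with $\varrho=v/2$. Extend $u$ and $b$ to $\mathbb R^d$ by
$$
u(2x)=4u(x),\qquad b(2x)=\tfrac12b(x),\qquad u(0)=0,\qquad b(0)=0.
$$
Outside the origin they are smooth and satisfy \eqref{eq1}, and $b$ is covered by Proposition \ref{class_prop}(\textit{iii}). By homogeneity,
$$
c|x|^2\leq u\leq C|x|^2,\qquad|\nabla u|^2\leq Cu .
$$

Let $\Phi$ be smooth and convex, with $\Phi=0$ on $]-\infty,1]$ and $\Phi'=1$ on $[2,\infty[$. For $a>0$ the function $u_a:=a\Phi(u/a)$ is smooth on $\mathbb R^d$, and
$$
(\Delta-b\cdot\nabla)u_a=a^{-1}\Phi''(u/a)|\nabla u|^2\leq C\mathbf 1_{\{a\leq u\leq2a\}}.
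$$
Suppose that $X$ is a weak solution starting at $0$, and let $T$ be its exit time from $B_1$. By It\^o's formula,
$$
\mathbf Eu_a(X_{t\wedge T})\leq C\,\mathbf E\int_0^t\mathbf 1_{\{a\leq u(X_s)\leq2a\}}ds.
$$
As $a\downarrow0$, the RHS tends to $0$ by dominated convergence, and $0\leq u_a\to u$. By Fatou's lemma, $u(X_{t\wedge T})=0$ a.s.\,for every $t$. So $X\equiv0$. This is impossible, since $X$ has the same quadratic variation as $\sqrt2\,W$. \hfill\qed

\bigskip

\section{Almost harmonic functions}

Theorems \ref{thm2} and \ref{thm3} both rest on the next proposition. Let $d\geq2$, $1\leq n\leq d$ and $1\leq s\leq3$. Let $m$ be a Borel measure with $m(B_r(x))\leq r^n$ for all balls. For $u\in C^1(\Omega)$ and a fixed $\lambda\geq0$ put
$$
\Psi_u(x,r):=r\Big(r^{-n}\int_{B_r(x)}|\nabla u|^sdm\Big)^{\frac1s},
$$
$$
\Psi(x,r):=\Psi_u(x,r)+\lambda r,\qquad E(x,r):=\inf_{c\in\mathbb R}(|u-c|)_{B_r(x)}+\lambda r.
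$$

\begin{proposition}
\label{ah_prop}
For every $0<\alpha<1$ there exist $\kappa>0$ and $C$, depending only on $d$ and $\alpha$, with the following property. Assume that for every $B_{2r}(x)\subset\subset\Omega$ there is a harmonic function $h$ in $B_{2r}(x)$ such that
\begin{equation}
\label{AH}
(|u-h|)_{B_{3r/2}(x)}+\Psi_{u-h}(x,r)\leq\kappa\Psi(x,2r).
\end{equation}
Then, for all $B_R(x)\subset\subset\Omega$,
\begin{equation}
\label{osc}
\osc_{B_r(x)}u\leq C\left(\frac rR\right)^\alpha E(x,R),\quad0<r\leq\frac R2.
\end{equation}
If $\lambda=0$ and $u\geq0$, then \eqref{harnack} holds for all $B_R(x)\subset\Omega$.
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\kappa\leq1$.

\smallskip

\textit{Step 1 (Caccioppoli's inequality).} By the interior gradient estimate for harmonic functions,
$$
\Psi_h(x,r)\leq r\sup_{B_r(x)}|\nabla h|\leq C\inf_c(|h-c|)_{B_{3r/2}(x)}.
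$$
So \eqref{AH} gives
\begin{equation}
\label{pre}
\Psi(x,r)\leq CE(x,2r)+C\kappa\Psi(x,2r).
\end{equation}
Fix $B:=B_{4r}(x)\subset\subset\Omega$. Let $S$ be the supremum of $\rho^d\Psi(y,\rho)$ over all $(y,\rho)$ with $B_{4\rho}(y)\subset B$. It is finite since $u\in C^1$.

For such $(y,\rho)$, the ball $B_{2\rho}(y)$ is covered by at most $C$ balls $B_{\rho/2}(z)$ with $z\in B_{2\rho}(y)$, and each $B_{2\rho}(z)$ lies in $B$. Hence $\rho^d\Psi(y,2\rho)\leq CS$. Also, $\rho^dE(y,2\rho)\leq Cr^dE(x,4r)$. Thus \eqref{pre} yields $S\leq Cr^dE(x,4r)+C\kappa S$. For small $\kappa$ we obtain
$$
\Psi(x,r)\leq CE(x,4r).
$$

\textit{Step 2 (H\"older continuity).} Let $B_{8r}(x)\subset\subset\Omega$. By \eqref{AH} and Step 1,
\begin{equation}
\label{close}
(|u-h|)_{B_r(x)}\leq C\kappa E(x,8r).
\end{equation}
For $0<t\leq\frac12$ we have $\osc_{B_{tr}(x)}h\leq Ct\inf_c(|h-c|)_{B_r(x)}$, and therefore
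$$
E(x,tr)\leq C(t+\kappa t^{-d})E(x,8r).
$$
Choose $t$, and then $\kappa$, so that $C(t+\kappa t^{-d})\leq(t/8)^\alpha$. Iterating, we get
\begin{equation}
\label{decay}
E(x,\rho)\leq C(\rho/R)^\alpha E(x,R),\qquad 0<\rho\leq R,\quad B_R(x)\subset\subset\Omega.
\end{equation}
Now \eqref{osc} follows from Campanato's characterization of H\"older spaces \cite[Ch.\,2]{G}.

\smallskip

\textit{Step 3 (the Harnack inequality).} By \eqref{close} and the mean value property of $h$,
$$
|(u)_{B_r(x)}-(u)_{B_{r/2}(x)}|\leq C\kappa E(x,8r).
$$
Summing over the radii $2^{-k}r$ and using \eqref{decay}, we obtain $|u(x)-(u)_{B_r(x)}|\leq C\kappa E(x,8r)$.

Now let $\lambda=0$ and $u\geq0$. If $|y-x|\leq\rho$, then $(u)_{B_\rho(x)}\leq2^d(u)_{B_{2\rho}(y)}$. Hence
\begin{equation}
\label{mv}
u(x)\leq2^du(y)+C_1\kappa\sup_{B_{17\rho}(x)}u\quad\text{if }|y-x|\leq\rho,\ B_{17\rho}(x)\subset\subset\Omega.
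\end{equation}
Fix $N$ with $(34/35)^N\leq2^{-d-2}$, and decrease $\kappa$ so that $C_1\kappa2^N\leq\frac12$.

Consider a ball compactly contained in $\Omega$, say $B_R$, on which $u\not\equiv0$. Let $x$ be a maximum point of $(R-|x|)^Nu(x)$ on $\bar B_R$, and put $\rho:=(R-|x|)/34$. Then $u\leq2^Nu(x)$ on $B_{17\rho}(x)$. So \eqref{mv} gives
$$
u(x)\leq2^{d+1}u(y)\quad\text{whenever }|y-x|\leq\rho.
$$
If $|x|\geq\rho$, then the point $y:=x-\rho x/|x|$ satisfies $u(y)\leq(34/35)^Nu(x)$ by the choice of $x$, a contradiction. Thus $|x|<\rho$, and we may take $y=0$. It follows that
$$
\sup_{B_{R/2}}u\leq2^Nu(x)\leq2^{N+d+1}u(0).
$$
Applying this along a chain of balls, we obtain \eqref{harnack}.
\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm2}}

Throughout this section $\frac32\leq p\leq2$.

\subsection{The Riesz transform}

\begin{proposition}
\label{riesz_prop}
Let $0\leq\mu\in\mathbf F_{p,\delta}$ be bounded and have compact support. Then the operator $\mathcal Rf:=K\ast(f\mu)$ satisfies
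$$
\|\mathcal Rf\|_{L^3(\mu dx)}\leq C(d,p)\,\delta\,\|f\|_{L^3(\mu dx)}.
$$
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ denote the norm of $L^3(\mu dx)$. In the first two steps $0\leq f\in L^3(\mu dx)$.

\smallskip

\textit{Step 1.} We show that
\begin{equation}
\label{carl}
\int_0^\infty\|e^{t\Delta}(f\mu)\|_3^3\,dt\leq C\delta^2\|f\|^3.
\end{equation}
By Proposition \ref{class_prop}(\textit{i}), $e^{t\Delta}\mu\leq C\delta t^{-1/2}$. Since $p\geq\frac32$, we have $\gamma:=3/p'\geq1$. Put $\sigma:=f^\gamma\mu$. By H\"older's inequality, $(e^{t\Delta}(f\mu))^\gamma\leq(e^{t\Delta}\mu)^{\gamma-1}e^{t\Delta}\sigma$. Raising this to the power $p'$, we get
$$
(e^{t\Delta}(f\mu))^3\leq C\delta^{3-p'}\big(t^{\frac1{2p}}e^{t\Delta}\sigma\big)^{p'}t^{-1}.
$$
Recall that $(-\Delta)^{-\frac1{2p}}\sigma=c\int_0^\infty t^{\frac1{2p}}e^{t\Delta}\sigma\frac{dt}t$. Since $e^{t\Delta}\sigma\leq2^{d/2}e^{s\Delta}\sigma$ for $t\leq s\leq2t$, this integral also controls $\sup_tt^{\frac1{2p}}e^{t\Delta}\sigma$. Hence, pointwise,
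$$
\int_0^\infty(e^{t\Delta}(f\mu))^3dt\leq C\delta^{3-p'}\big((-\Delta)^{-\frac1{2p}}\sigma\big)^{p'}.
$$
Integrating in $x$ and applying \eqref{dual} to $f^\gamma$, we obtain \eqref{carl}.

\smallskip

\textit{Step 2.} We show that
\begin{equation}
\label{cubic}
\langle|\mathcal Rf|^2,f\mu\rangle\leq C\delta^2\|f\|^3.
\end{equation}
Put $\sigma_t:=e^{t\Delta}(f\mu)\geq0$ and $V_t:=K\ast\sigma_t$. For $t>0$ the function $\sigma_t$ is in the Schwartz class, and $V_t$ is bounded together with its derivatives. We have ${\rm div\,}V_t=\sigma_t$ and $\partial_tV_t=\Delta V_t=\nabla\sigma_t$. Integrating by parts, we find
\begin{align*}
\frac d{dt}\langle|V_t|^2,\sigma_t\rangle&=2\langle\sigma_t,V_t\cdot\nabla\sigma_t\rangle+\langle\sigma_t,\Delta|V_t|^2\rangle\\
&=4\langle\sigma_t,V_t\cdot\nabla\sigma_t\rangle+2\langle\sigma_t,|\nabla V_t|^2\rangle\\
&=-2\langle\sigma_t^3\rangle+2\langle\sigma_t,|\nabla V_t|^2\rangle\geq-2\langle\sigma_t^3\rangle.
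\end{align*}
As $t\to\infty$, $\langle|V_t|^2,\sigma_t\rangle\leq\|V_t\|_\infty^2\|f\mu\|_1\to0$. So $\langle|V_t|^2,\sigma_t\rangle\leq2\int_t^\infty\|\sigma_s\|_3^3ds$. Letting $t\downarrow0$ and using Fatou's lemma and \eqref{carl}, we arrive at \eqref{cubic}.

\smallskip

\textit{Step 3.} Let $A$ be the norm of $\mathcal R$ in $L^3(\mu dx)$. It is finite by Young's inequality, and we may assume that $A>0$. Given $0\leq f_0\in L^3(\mu dx)$, the contraction principle yields $f\geq0$ such that
$$
f=f_0+\frac1{2A}|\mathcal Rf|,\qquad\|f\|\leq2\|f_0\|.
$$
In particular $|\mathcal Rf|\leq2Af$, so \eqref{cubic} gives $\|\mathcal Rf\|^3\leq CA\delta^2\|f_0\|^3$. On the other hand,
$$
\|\mathcal Rf_0\|\leq\|\mathcal Rf\|+A\|f-f_0\|=\tfrac32\|\mathcal Rf\|.
$$
Splitting a general $f_0$ into its positive and negative parts, we conclude that $A^3\leq CA\delta^2$, i.e.\,$A\leq C\delta$.
\end{proof}

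\subsection{Proof of assertion (\textit{i})}
\label{ah_sect}
We treat a slightly more general situation. Let $0\leq\mu\in\mathbf F_{p,\delta}$ be bounded, let $\lambda\geq0$, and let $u\in C^1(\Omega)$ satisfy
\begin{equation}
\label{ineq}
|\Delta u|\leq\mu(|\nabla u|+\lambda).
\end{equation}
We verify \eqref{AH} with $n=d-1$, $s=3$ and $dm=(C\delta)^{-1}\mu dx$, where $C$ is the constant from Proposition \ref{class_prop}(\textit{i}).

Let $B:=B_{2r}(x)\subset\subset\Omega$. Write $\mathbf 1_B\Delta u=f\mu$ with $|f|\leq(|\nabla u|+\lambda)\mathbf 1_B$. Then
$$
r\Big(r^{1-d}\int|f|^3dm\Big)^{\frac13}\leq C\Psi(x,2r).
$$
Put $w:=\Gamma\ast(f\mu)$, so that $h:=u-w$ is harmonic in $B$. Proposition \ref{riesz_prop}, applied to $\mu\mathbf 1_B$, gives $\Psi_w(x,r)\leq C\delta\Psi(x,2r)$. By H\"older's inequality,
$$
(|w|)_{B_{3r/2}(x)}\leq Cr^{2-d}\langle|f|\mu\rangle\leq C\delta r^{2-d}\int|f|dm\leq C\delta\Psi(x,2r).
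$$
Thus Proposition \ref{ah_prop} applies if $\delta$ is small. Taking $\mu=|b|$ and $\lambda=0$, we obtain (\textit{i}). \hfill\qed

\subsection{Proof of assertion (\textit{ii})}
We start with a Krylov-type bound. Below $T_B$ is the exit time from an open ball $B$, and $\beta:=\frac1{6d+3}$.

\begin{proposition}
\label{krylov_prop}
Let $\delta$ be sufficiently small. Let $B$ be a ball of radius $R$, and let $0\leq\mu\in\mathbf F_{p,\delta}$ be bounded and vanish outside $B$. Let $X$ solve \eqref{sde} with $x\in B$ and with a bounded drift $b$ such that $|b|\leq\mu$ on $B$. Then, for Borel $0\leq F\leq\mu$,
$$
\mathbf E\int_0^{T_B}F(X_t)dt\leq C(d,p)\,R\,\big(R^{1-d}\|F\|_1\big)^\beta .
$$
\end{proposition}

\begin{proof}
By scaling we may take $B=B_1$. Then $\|F\|_1\leq\|\mu\|_1\leq C\delta\leq1$. By Proposition \ref{riesz_prop}, the equation
$$
f=\frac F\mu+\frac b\mu\cdot\mathcal Rf
$$
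has a solution with $\|f\|_{L^3(\mu dx)}\leq2\|F\|_1^{1/3}$. Since $|f\mu|\leq\mu(1+|K\ast(f\mu)|)$, finitely many applications of Young's inequality show that $f\mu$ is bounded.

Hence $u:=\Gamma\ast(f\mu)$ belongs to $W^{2,s}_{\loc}$ for all $s<\infty$. It satisfies $\Delta u-b\cdot\nabla u=F$ in $B$, and \eqref{ineq} in $\mathbb R^d$ with $\lambda=1$. Moreover, $\|u\|_{L^1(B_3)}\leq C\|f\mu\|_1\leq C\|F\|_1^{1/3}\leq C$. By Section \ref{ah_sect} and \eqref{osc} with $\alpha=\frac12$,
$$
\sup_B|u|\leq Cr^{\frac12}+Cr^{-d}\|F\|_1^{\frac13},\quad0<r\leq1.
$$
Optimizing in $r$ gives $\sup_B|u|\leq C\|F\|_1^\beta$. It remains to apply It\^o's formula for functions in $W^{2,s}$ \cite[Sect.\,2.10]{Kr1}, which bounds the expectation by $2\sup_B|u|$.
\end{proof}

Now let $b\in\mathbf F_{p,\delta}$ and put $b_n:=b\mathbf 1_{\{|b|\leq n\}}$. Equation \eqref{sde} with drift $b_n$ has a weak solution $(X^n,W^n)$, which is unique in law and strong Markov. For a ball $B$ of radius $R$, the function $\mu:=(|b_n|+\delta/R)\mathbf 1_B$ is in $\mathbf F_{p,C\delta}$ by Proposition \ref{class_prop}(\textit{ii}). So, for small $\delta$ and any starting point in $B$, Proposition \ref{krylov_prop} gives
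\begin{align}
\mathbf E\int_0^{T_B}|b_n(X^n_s)|ds&\leq C\delta^\beta R,\label{k1}\\
\mathbf E\int_0^{T_B}F(X^n_s)ds&\leq C_{B,M}\|F\mathbf 1_B\|_1^\beta\quad\text{if }0\leq F\leq M(|b_n|+1),\label{k2}
\end{align}
with constants independent of $n$.

\smallskip

1) \textit{No explosion.} Given $t$, choose $R$ such that $\mathbf P(\sqrt2\sup_{s\leq t}|W_s|\geq R/2)\leq\frac14$. We may assume that $C\delta^\beta\leq\frac18$ in \eqref{k1}. Then, by Chebyshev's inequality, the process started at the centre of a ball of radius $R$ leaves this ball by time $t$ with probability at most $\frac12$. By the strong Markov property,
\begin{equation}
\label{k3}
\mathbf P\big(\sup_{s\leq t}|X^n_s-x|\geq lR\big)\leq2^{-l},\quad l=1,2,\dots
\end{equation}

2) \textit{Tightness.} Let $B\ni x$, and let $c$ be a continuous vector field with $|c|\leq k$. By \eqref{k2}, for $n\geq j\geq k$,
\begin{equation}
\label{k4}
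\mathbf E\int_0^{T_B}|b_j-c|(X^n_s)ds\leq C_{B,1}\|(b-b_k)\mathbf 1_B\|_1^\beta+C_{B,2k}\|(b_k-c)\mathbf 1_B\|_1^\beta .
\end{equation}
The RHS can be made arbitrarily small by choosing first $k$ and then $c$. In view of \eqref{k3}, for all $t,\varepsilon>0$ we can thus choose $B$, $k$ and $c$ so that
\begin{equation}
\label{k5}
\mathbf P\Big(\sup_{s\leq t}\Big|X^n_s-x+\int_0^sc(X^n_r)dr-\sqrt2\,W^n_s\Big|>\varepsilon\Big)\leq\varepsilon\quad\text{for all }n\geq k.
\end{equation}
Since $c$ is bounded, this implies that the laws of $(X^n,W^n)$ are tight. Passing to a subsequence, let $(X,W)$ be their weak limit. Then $W$ is a Brownian motion for the filtration of $(X,W)$, because independence of the increments from the past is preserved under weak limits. The event in \eqref{k5} is open in the path space, so \eqref{k5} holds for $(X,W)$ as well.

\smallskip

3) \textit{The limit solves the SDE.} For bounded continuous $F\geq0$, the functional $\omega\mapsto\int_0^{T_B}F(\omega_s)ds$ is lower semicontinuous. Hence
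\begin{equation}
\label{k6}
\mathbf E\int_0^{T_B}F(X_s)ds\leq\liminf_n\mathbf E\int_0^{T_B}F(X^n_s)ds.
\end{equation}
In particular, by \eqref{k2}, the occupation measure $\pi$ of $X$ up to time $T_B$ is finite. A bounded Borel $F\geq0$ can be approximated in $L^1(\pi+\mathbf 1_Bdx)$ by uniformly bounded non-negative continuous functions. Applying \eqref{k2} to the error, we extend \eqref{k6} to all such $F$.

Take $F=|b_j-c|$ and let $j\to\infty$. By Fatou's lemma, $\mathbf E\int_0^{T_B}|b-c|(X_s)ds$ is bounded by the RHS of \eqref{k4}. Since $B$ is arbitrary, $\int_0^t|b(X_s)|ds<\infty$ a.s. Moreover, $B$, $k$ and $c$ in \eqref{k5} can be chosen so that also
$$
\mathbf P\Big(\int_0^t|b-c|(X_s)ds>\varepsilon\Big)\leq\varepsilon.
$$
Letting $\varepsilon\downarrow0$, we obtain \eqref{sde}. \hfill\qed

\bigskip

\section{Proof of Theorem \ref{thm3}}

We verify \eqref{AH} with $n=s=2$, $dm=\pi^{-1}dx$ and $\lambda=0$. Identify $\mathbb R^2$ with $\mathbb C$. Since $b$ is bounded, $F:=\partial_1u-i\partial_2u$ is in $W^{1,4}_{\loc}$. By \eqref{eq1},
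$$
\bar\partial F=\tfrac12\Delta u=aF,\qquad\text{where }|a|\leq\tfrac12|b|.
$$
Let $B:=B_{2r}(x)$ be compactly contained in the domain of $u$. Put
$$
\omega:=\frac1{\pi z}\ast(a\mathbf 1_B)-c,
$$
with the constant $c$ chosen so that $(\omega)_B=0$. Then $\omega\in W^{1,4}_{\loc}$ and $\bar\partial\omega=a$ in $B$. So $H:=Fe^{-\omega}$ is holomorphic in $B$.

We claim that $\|\omega\|_{\rm BMO}\leq C\delta$. Fix a disc $B_\rho(y)$. The part of $a\mathbf 1_B$ inside $B_{2\rho}(y)$ contributes to $\omega$ a function whose modulus has average at most $C\theta_b(y,2\rho)\leq C\delta$ over $B_\rho(y)$. The remaining part contributes a function whose oscillation on $B_\rho(y)$ is at most
$$
C\rho\int_{|z-y|\geq2\rho}\frac{|b(z)|}{|z-y|^2}\,dz\leq C\sum_{k\geq1}2^{-k}\theta_b(y,2^{k+1}\rho)\leq C\delta.
$$
This proves the claim. Since $|e^{\pm\omega}-1|\leq|\omega|e^{|\omega|}$, the John-Nirenberg inequality gives, for small $\delta$,
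$$
(|e^{\pm\omega}-1|^2)_B\leq C\delta^2.
$$
By the mean value property and the Cauchy-Schwarz inequality,
$$
r\sup_{B_{3r/2}(x)}|H|\leq Cr(|F||e^{-\omega}|)_B\leq C\Psi(x,2r).
$$

Let $h$ be the real part of a primitive of $H$, normalized by $(u-h)_{B_{3r/2}(x)}=0$. Then $|\nabla(u-h)|=|F-H|=|H||e^\omega-1|$, so
$$
r\big(|\nabla(u-h)|^2\big)_{B_{3r/2}(x)}^{1/2}\leq C\delta\Psi(x,2r).
$$
Together with Poincar\'e's inequality, this gives \eqref{AH} for small $\delta$. Proposition \ref{ah_prop} completes the proof. \hfill\qed

\bigskip

\section{Further discussion}

1. In \cite{KiV1} the Dirichlet problem is solved by approximating $b$ in $L^1_{\loc}$ while controlling both the multiplicative form-bound and the divergence of the approximating drifts. Without the control of the divergence this procedure fails even for $b=0$. Indeed, apply Theorem \ref{thm1} in $B_1$ to $v=x_1+\varphi$, where $\varphi\in C_c^\infty(B_1)$ and $|\nabla\varphi|<1$. We obtain drifts $b_n\in[C_c^\infty(B_1)]^d$ whose $L^1$ norms and multiplicative form-bounds tend to $0$, while the solutions with boundary data $x_1$ converge to $x_1+\varphi$ uniformly and in $W^{1,2}$.

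\smallskip

2. It is asked in \cite{KiV1} whether De Giorgi's method applies to weakly form-bounded drifts with $\delta<1$ and arbitrary divergence. Theorem \ref{thm2} gives the Harnack inequality in a larger class, but by a different method and only for small $\delta$. We have not determined the best $\delta$.

\smallskip

3. The exponent $\frac32$ is sharp on the scale $\mathbf F_{p,\delta}$, and the exponent $2$ is sharp on the scale $[\,\cdot\,]_q$. We do not claim that $b\in\mathbf F_{3/2,\delta}$ is necessary for an individual drift. The proof of Theorem \ref{thm2}(\textit{i}) uses only the smallness of $[b]_\infty$ and of the Riesz transform in $L^3(|b|dx)$.

\smallskip

4. We have not addressed uniqueness in law or the parabolic Harnack inequality for $b\in\mathbf F_{3/2,\delta}$. Nor does Theorem \ref{thm3} give solvability of \eqref{sde} in the plane, since its proof provides no bound on the integral of $|b||\nabla u|$.

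\end{document}
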